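\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\fK}{\mathfrak K}
\newcommand{\abs}{\partial^{\mathrm{abs}}}
\newcommand{\comat}{\operatorname{co}^{\mathrm{mat}}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\df}[1]{\textbf{#1}}

\title[Dilations of least rank]{Dilations of Least Rank and the Arveson Boundary of a Free Spectrahedron}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A free spectrahedron is the set of tuples of self-adjoint matrices, of all sizes, which satisfy a given linear matrix inequality. Evert and Helton proved that a compact free spectrahedron which is closed under complex conjugation is the matrix convex hull of its absolute extreme points. For a $g$-tuple of $n\times n$ matrices, they bounded the total size of the extreme points needed by $n(g+1)$ over the reals and by $2n(g+1)$ over the complexes.

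This article gives a short, self-contained proof of their theorem, with the same bounds. A real tuple is dilated by one row and column at a time, and at each step the rank of the linear pencil is made as small as possible. Two elementary facts about positive semidefinite matrices show that the process stops at an Arveson extreme point. The resulting algorithm requires only linear equations and eigenvalues.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about recovering the matrix solutions of a linear matrix inequality from its most extreme solutions. These are the absolute (or free) extreme points of Kleski \cite{Kl14}, the finite dimensional counterparts of Arveson's boundary representations \cite{A69}.

If operators on infinite dimensional spaces are admitted, there are always enough boundary representations. This was proved by Davidson and Kennedy \cite{DK15}, following work of Dritschel and McCullough \cite{DM05} and Arveson \cite{A08}. With matrices alone the situation is different, since a compact matrix convex set may have no absolute extreme points \cite{E18}. Evert and Helton \cite{EH19} obtained a positive result for free spectrahedra.

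\begin{quote}
\emph{Let $X$ be a $g$-tuple of $n\times n$ matrices in a compact free spectrahedron which is closed under complex conjugation. Then $X$ is a matrix convex combination of absolute extreme points whose sizes add up to at most $n(g+1)$ if $X$ is real, and to at most $2n(g+1)$ in general.}
\end{quote}

Their proof repeatedly enlarges $X$ by a \emph{maximal $1$-dilation}. Such a dilation solves two successive optimization problems, one for the length of the new column and one for the new corner. Two perturbation arguments, each based on a block $3\times3$ LDL$^*$ factorization with pseudoinverses, then show that a certain \emph{dilation subspace} loses dimension. The later treatments known to us, Evert's extension to compact coefficients \cite{E23} and the survey \cite{EPS24}, also go through maximal $1$-dilations.

We keep the dilation subspace and the induction on its dimension, both of which are due to Evert and Helton, and replace the inductive step by the following rule:

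\begin{quote}
\emph{Among all nontrivial $1$-dilations, take one at which the pencil has least rank.}
\end{quote}

Such a dilation exists because ranks are nonnegative integers. The proof that it lowers the dimension, Theorem \ref{thm:step}, consists of one perturbation and one column operation. It uses no Schur complements, pseudoinverses or continuous optimization.

The tools are not new. Moving a positive semidefinite matrix within its range until its rank falls is a standard device in semidefinite programming \cite{RG95,Pa98}. Letting the constant coefficient of the pencil vary is homogenization, which has been used to study matrix extreme points in \cite{Kr19,EEHK22}. Our passage from the reals to the complexes shortens the one in \cite{EH19}, see also \cite{E23}, and our passage from Arveson to absolute extreme points is that of \cite{EHKM18,EH19}. Everything that we use is proved below.

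\subsection{Notation and definitions}

Throughout, $\K$ is $\R$ or $\C$. We write $M_{n\times m}(\K)^g$ for the $g$-tuples of $n\times m$ matrices over $\K$, and $SM_n(\K)^g$ for the $g$-tuples of self-adjoint $n\times n$ matrices. Adjoints, direct sums, block matrices and products such as $V^*XV$ are formed coordinate by coordinate. Over $\R$, unitary means orthogonal. The notation $X\sim_u Y$ means that $Y=U^*XU$ for a unitary $U$ over $\K$. A tuple in $SM_n(\K)^g$ is \df{irreducible} if its coordinates have no common invariant subspace other than $0$ and $\K^n$.

\subsubsection{Matrix convex sets and extreme points}

A \df{matrix convex combination} of tuples $Y^i\in SM_{n_i}(\K)^g$ is a finite sum
\begin{equation}\label{eq:comb}
X=\sum_i V_i^*Y^iV_i,\qquad V_i\in M_{n_i\times n}(\K),\qquad \sum_i V_i^*V_i=I_n.
\end{equation}
Equivalently, $X$ is the \df{compression} $V^*(\oplus_i Y^i)V$, where $V$ is the isometry obtained by stacking the $V_i$. The set of all such combinations of elements of a set $E$ is denoted $\comat E$. A set $\cC$ is \df{matrix convex} if $\comat\cC=\cC$, and $\cC(n)$ denotes its $n\times n$ elements.

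A point $X$ of a matrix convex set $\cC$ is an \df{absolute extreme point} if the following holds. Whenever \eqref{eq:comb} is satisfied with all $Y^i\in\cC$ and all $V_i\neq0$, each $Y^i$ is unitarily equivalent to $X$ or to $X\oplus Z^i$ for some $Z^i\in\cC$. These points form the set $\abs\cC$.

\subsubsection{Free spectrahedra}

Fix $A\in SM_d(\C)^g$. For a $g$-tuple $\beta$ of matrices of a common shape, and for $X\in SM_n(\K)^g$, put
\[
\Lambda_A(\beta)=\sum_{j=1}^g\beta_j\otimes A_j,\qquad L_A(X)=I_{nd}+\Lambda_A(X).
\]
We place the variables on the left of the Kronecker product, so that block decompositions of $X$ are block decompositions of $L_A(X)$. The opposite convention differs by a permutation of rows and columns. Ranges of these matrices are always taken over $\C$.

The \df{free spectrahedron} of $A$ over $\K$ is the matrix convex set
\[
\cD_A^\K=\bigcup_n\{X\in SM_n(\K)^g \mid L_A(X)\succeq0\}.
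\]
It is \df{compact} if its elements are uniformly bounded in norm. We shall only need that $\cD_A^\R(1)=\cD_A^\C(1)$ is a bounded subset of $\R^g$. It is \df{closed under complex conjugation} if it contains $\overline X$ whenever it contains $X$. This is automatic if $\K=\R$ or if $A$ is real.

\subsection{Absolute extreme points span}

The first form of the result of Evert and Helton says that the absolute extreme points are the smallest spanning set of irreducible tuples.

\begin{theorem}[{\cite[Theorem 1.1]{EH19}}]\label{thm:span}
If $\cD_A^\K$ is compact and closed under complex conjugation, then
\[
\cD_A^\K=\comat\abs\cD_A^\K.
\]
Moreover, let $\cC$ be any matrix convex set, and let $E$ be a set of irreducible tuples, closed under unitary equivalence, with $\comat E=\cC$. Then $\abs\cC\subseteq E$.
\end{theorem}

\begin{proof}
The first assertion is contained in Theorem \ref{thm:bound} below. For the second, write $X\in\abs\cC$ in the form \eqref{eq:comb} with $Y^i\in E$, and discard the terms with $V_i=0$. An irreducible $Y^i$ is not equivalent to a direct sum $X\oplus Z^i$. Hence $Y^i\sim_u X$, and $X\in E$.
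\end{proof}

\subsection{Dilations to Arveson extreme points}

\subsubsection{Dilations}

A \df{$k$-dilation} of $X\in\cC(n)$ is a tuple
\begin{equation}\label{eq:dil}
Y=\begin{pmatrix}X&\beta\\ \beta^*&\gamma\end{pmatrix}\in\cC(n+k).
\end{equation}
It is \df{trivial} if $\beta=0$, and we count $X$ as its own $0$-dilation. The \df{dilation subspace} of $X\in\cD_A^\K(n)$ is
\[
\fK^\K_{A,X}=\{\beta\in M_{n\times1}(\K)^g \mid \ran\Lambda_A(\beta)\subseteq\ran L_A(X)\}.
\]
Taking orthogonal complements turns this condition into $\ker L_A(X)\subseteq\ker\Lambda_A(\beta^*)$, which is the definition in \cite{EH19}.

\subsubsection{Arveson extreme points span}

A point $X\in\cC$ is an \df{Arveson extreme point} if all of its dilations are trivial. It is enough to test $1$-dilations, because one may compress \eqref{eq:dil} so as to keep a single column of $\beta$. The property is invariant under unitary equivalence. It passes to direct summands, because a nontrivial dilation of $X$ gives one of $X\oplus Z$. We also need the following known fact, whose proof is included in the appendix.

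\begin{prop}[\cite{EHKM18,EH19}]\label{prop:abs}
An irreducible Arveson extreme point of a matrix convex set is an absolute extreme point.
\end{prop}

Here is the quantitative form of the main result.

\begin{theorem}[{\cite[Theorem 1.3]{EH19}}]\label{thm:bound}
Suppose $\cD_A^\K$ is compact and closed under complex conjugation. Let $X\in\cD_A^\K(n)$ and let $\ell=\dim_\K\fK^\K_{A,X}$, so that $\ell\le ng$.
\begin{enumerate}
\item\label{it:real} If $X$ is real, then for some $k\le\ell$ it has a real $k$-dilation $Y$ which is an Arveson extreme point of $\cD_A^\K$.
\item\label{it:complex} If $\K=\C$, then for some $k\le n+2\ell$ it has a $k$-dilation $Y$ which is an Arveson extreme point of $\cD_A^\C$.
\end{enumerate}
In each case $X$ is a matrix convex combination of absolute extreme points of $\cD_A^\K$ whose sizes add up to $n+k$.
\end{theorem}

\begin{proof}
The dilation $Y$ is constructed in Section \ref{sec:realproof} for $\K=\R$ and in Section \ref{sec:complex} for $\K=\C$. Given $Y$, write $Y\sim_u\oplus_iY^i$ with each $Y^i$ irreducible over $\K$. The $Y^i$ are Arveson extreme points, so they are absolute extreme points by Proposition \ref{prop:abs}. Their sizes add up to $n+k$, and $X$ is a compression of their direct sum.
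\end{proof}

\subsection{Reader's guide}

Section \ref{sec:real} treats real tuples. It contains the central step, Theorem \ref{thm:step}, and the algorithm. Section \ref{sec:complex} deduces the complex case. Section \ref{sec:remarks} comments on the hypotheses and on the sharpness of the real bound, and the appendix proves Proposition \ref{prop:abs}.

\section{Real free spectrahedra}\label{sec:real}

In this section $\cD_A^\R$ is compact and all dilations are real. The coefficients $A_j$ need not be real. We abbreviate $L=L_A$, $\Lambda=\Lambda_A$ and $\fK_X=\fK^\R_{A,X}$, and we let
\[
\cS=\{sI_d+\Lambda(\gamma)\mid s\in\R,\ \gamma\in\R^g\}.
\]
This is a real vector space of self-adjoint matrices.

\subsection{Two lemmas}

\begin{lemma}\label{lem:psd}
Let $P$ be a positive semidefinite matrix.
\begin{enumerate}
\item\label{it:range} For every $W$ of compatible size, $\ran W^*P=\ran W^*PW$. In particular, a block row of $P$ has the same range as its diagonal block.
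\item\label{it:rank} If $H=H^*\neq0$ and $\ran H\subseteq\ran P$, then there is a $t\in\R$ such that $P+tH\succeq0$ and $\rank(P+tH)<\rank P$.
\end{enumerate}
\end{lemma}

\begin{proof}
For \eqref{it:range}, positivity gives $\ker PW=\ker W^*PW$. Now take orthogonal complements.

For \eqref{it:rank}, both $P$ and $H$ vanish on $\ker P$, so by restricting to $\ran P$ we may assume that $P$ is invertible. Take $t=-1/\lambda$, where $\lambda$ is an eigenvalue of $P^{-1/2}HP^{-1/2}$ of largest modulus.
\end{proof}

Compactness enters only through the next lemma.

\begin{lemma}\label{lem:bounded}
If $(s,\gamma)\in\R\times\R^g$ is nonzero and $sI_d+\Lambda(\gamma)\succeq0$, then $s>0$. Consequently $I_d,A_1,\dots,A_g$ are linearly independent over $\R$.
\end{lemma}

\begin{proof}
If $s\le0$, then $\Lambda(\gamma)\succeq0$, so the bounded set $\cD_A^\R(1)$ contains $t\gamma$ for all $t\ge0$. This forces $\gamma=0$ and then $s=0$. For independence, apply the first assertion to a linear relation and to its negative.
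\end{proof}

\subsection{Dilations of least rank reduce the dimension of the dilation subspace}

\begin{theorem}\label{thm:step}
Suppose $X\in\cD_A^\R(n)$ is not an Arveson extreme point. Among the nontrivial $1$-dilations of $X$, let $Y$ be one for which $\rank L(Y)$ is least. Then
\[
\dim\fK_Y<\dim\fK_X.
\]
\end{theorem}

\begin{proof}
Write $Y$ as in \eqref{eq:dil}, with $\beta\neq0$. For $z\in\cS$ put
\begin{equation}\label{eq:P}
P(z)=\begin{pmatrix}L(X)&\Lambda(\beta)\\ \Lambda(\beta)^*&z\end{pmatrix},
\qquad\text{so that}\qquad L(Y)=P(L(\gamma)).
\end{equation}

\emph{Step 1.} We claim that
\begin{equation}\label{eq:key}
h\in\cS\quad\text{and}\quad\ran\begin{pmatrix}0\\h\end{pmatrix}\subseteq\ran L(Y)
\qquad\Longrightarrow\qquad h=0.
\end{equation}
Otherwise Lemma \ref{lem:psd}\eqref{it:rank}, applied to $L(Y)$ and $H=0\oplus h$, gives an element $z=L(\gamma)+th$ of $\cS$ such that $P(z)\succeq0$ and $\rank P(z)<\rank L(Y)$. Write $z=sI_d+\Lambda(\gamma')$. The $A_j$ are independent, so $\Lambda(\beta)\neq0$, and positivity of $P(z)$ forces $0\neq z\succeq0$. Thus $s>0$ by Lemma \ref{lem:bounded}. Dividing the last block row and the last block column of $P(z)$ by $\sqrt s$ produces $L(Y')$, where
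\begin{equation}\label{eq:rescale}
Y'=\begin{pmatrix}X&\beta/\sqrt s\\ \beta^*/\sqrt s&\gamma'/s\end{pmatrix}.
\end{equation}
So $Y'$ is a nontrivial $1$-dilation of $X$ with $\rank L(Y')<\rank L(Y)$. This contradiction proves \eqref{eq:key}.

\emph{Step 2.} By Lemma \ref{lem:psd}\eqref{it:range}, the first block row of $L(Y)$ has range $\ran L(X)$. Hence $\beta\in\fK_X$, and deleting the last entry defines a linear map
\[
\pi:\fK_Y\to\fK_X,\qquad \begin{pmatrix}\eta\\ \sigma\end{pmatrix}\mapsto\eta
\qquad(\eta\in M_{n\times1}(\R)^g,\ \sigma\in\R^g).
\]
Suppose an element of $\fK_Y$ has $\eta=c\beta$ with $c\in\R$. Subtract $c$ times the last block column of $L(Y)$:
\begin{equation}\label{eq:column}
\begin{pmatrix}\Lambda(\eta)\\ \Lambda(\sigma)\end{pmatrix}
-c\begin{pmatrix}\Lambda(\beta)\\ L(\gamma)\end{pmatrix}
=\begin{pmatrix}0\\ -cI_d+\Lambda(\sigma-c\gamma)\end{pmatrix}.
\end{equation}
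Both terms on the left have range in $\ran L(Y)$. By \eqref{eq:key} the right side is zero, and linear independence gives $c=0$ and $\sigma=0$. The case $c=0$ shows that $\pi$ is injective. The impossibility of $c=1$ shows that its image misses $\beta$.
\end{proof}

\subsubsection{Proof of Theorem \ref{thm:bound} over the reals}\label{sec:realproof}

Starting from $X$, apply Theorem \ref{thm:step} for as long as the current tuple is not an Arveson extreme point. Each application raises the size by one and lowers the dimension of the dilation subspace. The process therefore stops after $k\le\ell$ steps, at an Arveson extreme point which is a $k$-dilation of $X$. \qed

\subsection{Numerical computation}

Step 2 above uses only property \eqref{eq:key} of $Y$, and this property can be reached without finding the least rank. The algorithm of \cite{EH19} solves a semidefinite program and a local norm maximization for each dilation. The following procedure, stated in exact arithmetic, needs neither.

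\begin{prop}\label{prop:alg}
Let $X\in\cD_A^\R$ and $0\neq\beta\in\fK_X$, and define $P(z)$ by \eqref{eq:P}.
\begin{enumerate}
\item Solve $L(X)C=\Lambda(\beta)$ for $C$, and set $z=\|C^*L(X)C\|\,I_d$.
\item\label{it:loop} While the linear conditions $h\in\cS$ and $\ran(0\oplus h)\subseteq\ran P(z)$ have a nonzero solution, replace $z$ by $z+th$, with $t$ as in Lemma \ref{lem:psd}\eqref{it:rank}.
\item Write $z=sI_d+\Lambda(\gamma')$ and return the tuple $Y'$ of \eqref{eq:rescale}.
\end{enumerate}
The loop runs at most $d$ times, and $Y'$ is a $1$-dilation of $X$ with $\dim\fK_{Y'}<\dim\fK_X$. Repeating the procedure until the dilation subspace is zero yields an Arveson extreme point after at most $\dim\fK_X$ rounds.
\end{prop}

\begin{proof}
At the start,
\[
P(z)=\begin{pmatrix}I&C\end{pmatrix}^*L(X)\begin{pmatrix}I&C\end{pmatrix}
+\bigl(0\oplus(z-C^*L(X)C)\bigr)\succeq0 .
\]
Each pass through \eqref{it:loop} preserves positivity and lowers $\rank P(z)$, which lies between $\rank L(X)$ and $\rank L(X)+d$. On exit we have $s>0$, as in Step 1. Rescaling the last block row and column does not affect the exit condition, so $Y'$ satisfies \eqref{eq:key} and Step 2 applies. Finally, the new column of any $1$-dilation lies in the dilation subspace by Lemma \ref{lem:psd}\eqref{it:range}. So a tuple whose dilation subspace is zero is an Arveson extreme point.
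\end{proof}

\section{Complex free spectrahedra}\label{sec:complex}

Now let $\cD_A^\C$ be compact and closed under complex conjugation. Its real elements form $\cD_A^\R$, to which Section \ref{sec:real} applies.

\begin{lemma}[\cite{EH19}]\label{lem:RC}
An Arveson extreme point $X$ of $\cD_A^\R$ is an Arveson extreme point of $\cD_A^\C$.
\end{lemma}

\begin{proof}
Let \eqref{eq:dil} be a $1$-dilation of $X$ in $\cD_A^\C$. Its average with its complex conjugate is a real $1$-dilation with column $\operatorname{Re}\beta$, so $\operatorname{Re}\beta=0$. Conjugation by the unitary $I_n\oplus i$ gives a $1$-dilation with column $i\beta$, so likewise $\operatorname{Re}(i\beta)=0$. Thus $\beta=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bound} over the complexes]
Real vectors which are independent over $\R$ are independent over $\C$. So for real $X$ we have $\dim_\R\fK^\R_{A,X}\le\ell$, and item \eqref{it:real} follows from the real case and Lemma \ref{lem:RC}.

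For item \eqref{it:complex}, set
\[
V=\frac1{\sqrt2}\begin{pmatrix}I_n\\ iI_n\end{pmatrix},\qquad
U=\begin{pmatrix}V&\overline V\end{pmatrix},\qquad
Z=U(X\oplus\overline X)U^*=2\operatorname{Re}(VXV^*).
\]
The matrix $U$ is unitary, so $Z\in\cD_A^\R(2n)$ and $V^*ZV=X$. If $\beta\in\fK^\R_{A,Z}$, then Lemma \ref{lem:psd}\eqref{it:range} with $W=V\otimes I_d$ gives
\[
\ran\Lambda_A(V^*\beta)=\ran W^*\Lambda_A(\beta)\subseteq\ran W^*L_A(Z)=\ran L_A(X).
\]
Since $V^*$ is injective on $\R^{2n}$, the map $\beta\mapsto V^*\beta$ is a real linear embedding of $\fK^\R_{A,Z}$ in $\fK^\C_{A,X}$. Hence $\dim_\R\fK^\R_{A,Z}\le2\ell$.

By the real case and Lemma \ref{lem:RC}, for some $m\le2\ell$ the tuple $Z$ has an $m$-dilation $\widetilde Z$ which is an Arveson extreme point of $\cD_A^\C$. Then $Y=(U\oplus I_m)^*\widetilde Z(U\oplus I_m)$ is an Arveson extreme point with upper left corner $X\oplus\overline X$. It is therefore an $(n+m)$-dilation of $X$.
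\end{proof}

\section{Remarks}\label{sec:remarks}

\subsection{The role of the hypotheses}

The real field is needed at a single point. Because $c$ and $\sigma$ are real, the lower block on the right of \eqref{eq:column} is self-adjoint. It can then be moved from a column to the corner of $L_A(Y)$ and used as a perturbation. Over $\C$ it would be an arbitrary complex combination of $I_d,A_1,\dots,A_g$. Indeed the theorem fails for complex free spectrahedra which are not closed under conjugation, see \cite[Example 6.30]{Kr19} and \cite{P22}.

That block has a component along $I_d$, which is why the corner is allowed to range over all of $\cS$. This freedom lets one perturbation do the work of the two in \cite{EH19}, which correspond to $c\neq0$ and to $c=0$.

\subsection{The size of the expansion}

The standard example of the free simplex shows that the real bound $n(g+1)$ cannot be lowered. This free spectrahedron is defined by the positivity of
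\[
Q_0(Y)=\frac{I-Y_1-\dots-Y_g}{g+1},\qquad Q_j(Y)=\frac{I+Y_j}{g+1}\quad(1\le j\le g),
\]
and these matrices add up to $I$. The isometry obtained by stacking the $Q_j(Y)^{1/2}$ exhibits $Y$ as a compression of a point at which the $Q_j$ are the coordinate projections. If $Y$ is absolute extreme, it is a direct summand of that point, so the $Q_j(Y)$ are projections too.

Now suppose the $n\times n$ zero tuple is a compression of a direct sum $Y$ of absolute extreme points. Each projection $Q_j(Y)$ compresses to $I_n/(g+1)$, so it has rank at least $n$. Thus $Y$ has size at least $n(g+1)$.

\section{Appendix}

The following argument is taken from \cite{EHKM18,EH19}. It is valid over both fields.

\begin{proof}[Proof of Proposition \ref{prop:abs}]
Let $X\in\cC$ be an irreducible Arveson extreme point, and suppose \eqref{eq:comb} holds with $Y^i\in\cC$ and $V_i\neq0$. Then $X=V^*YV$, where $Y=\oplus_iY^i\in\cC$ and $V$ is an isometry. In an orthonormal basis which begins with the columns of $V$, the tuple $Y$ is a dilation of $X$, and this dilation must be trivial. Hence $YV=VX$, that is, $Y^iV_i=V_iX$ for each $i$. It follows that
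\[
V_i^*V_iX=V_i^*Y^iV_i=XV_i^*V_i .
\]
The eigenspaces of $V_i^*V_i$ are therefore invariant under $X$, and irreducibility makes $V_i^*V_i$ a positive multiple of $I_n$. So $V_i$ is a multiple of an isometry which intertwines $X$ and $Y^i$. Its range is invariant under the self-adjoint tuple $Y^i$, and so is the orthogonal complement of its range. Thus $Y^i\sim_uX$ or $Y^i\sim_uX\oplus Z^i$, where $Z^i$ is a compression of $Y^i$ and hence belongs to $\cC$.
\end{proof}

\begin{thebibliography}{EHKM18}

\bibitem[A69]{A69} W. Arveson: \emph{Subalgebras of $C^*$-algebras}, Acta Math. \textbf{123} (1969) 141--224.

\bibitem[A08]{A08} W. Arveson: \emph{The noncommutative Choquet boundary}, J. Amer. Math. Soc. \textbf{21} (2008) 1065--1084.

\bibitem[DK15]{DK15} K.R. Davidson, M. Kennedy: \emph{The Choquet boundary of an operator system}, Duke Math. J. \textbf{164} (2015) 2989--3004.

\bibitem[DM05]{DM05} M.A. Dritschel, S.A. McCullough: \emph{Boundary representations for families of representations of operator algebras and spaces}, J. Operator Theory \textbf{53} (2005) 159--168.

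\bibitem[EEHK22]{EEHK22} A. Epperly, E. Evert, J.W. Helton, I. Klep: \emph{Matrix extreme points and free extreme points of free spectrahedra}, arXiv:2212.00748.

\bibitem[E18]{E18} E. Evert: \emph{Matrix convex sets without absolute extreme points}, Linear Algebra Appl. \textbf{537} (2018) 287--301.

\bibitem[E23]{E23} E. Evert: \emph{Free extreme points span generalized free spectrahedra given by compact coefficients}, arXiv:2302.07382.

\bibitem[EH19]{EH19} E. Evert, J.W. Helton: \emph{Arveson extreme points span free spectrahedra}, Math. Ann. \textbf{375} (2019) 629--653; arXiv:1806.09053.

\bibitem[EHKM18]{EHKM18} E. Evert, J.W. Helton, I. Klep, S. McCullough: \emph{Extreme points of matrix convex sets, free spectrahedra, and dilation theory}, J. Geom. Anal. \textbf{28} (2018); arXiv:1612.00025.

\bibitem[EPS24]{EPS24} E. Evert, B. Passer, T. \v{S}trekelj: \emph{Extreme points of matrix convex sets and their spanning properties}, arXiv:2405.07924.

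\bibitem[Kl14]{Kl14} C. Kleski: \emph{Boundary representations and pure completely positive maps}, J. Operator Theory \textbf{71} (2014) 45--62.

\bibitem[Kr19]{Kr19} T.-L. Kriel: \emph{An introduction to matrix convex sets and free spectrahedra}, Complex Anal. Oper. Theory \textbf{13} (2019); arXiv:1611.03103.

\bibitem[P22]{P22} B. Passer: \emph{Complex free spectrahedra, absolute extreme points, and dilations}, Doc. Math. \textbf{27} (2022) 1275--1297.

\bibitem[Pa98]{Pa98} G. Pataki: \emph{On the rank of extreme matrices in semidefinite programs and the multiplicity of optimal eigenvalues}, Math. Oper. Res. \textbf{23} (1998) 339--358.

\bibitem[RG95]{RG95} M. Ramana, A.J. Goldman: \emph{Some geometric results in semidefinite programming}, J. Global Optim. \textbf{7} (1995) 33--50.

\end{thebibliography}

\end{document}
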